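# The number of knots of the Lasso path under Gaussian design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Lasso with an $n\times p$ standard Gaussian design. Its solution is piecewise linear in the regularization parameter, and the homotopy algorithm computes it with one step per knot. The number of knots is exponential in the worst case, but has long been believed to be of order $\min(n,p)$ on average.

We use the Kac–Rice formula to derive an exact expression for the expected number of knots, valid for all $n$, $p$ and all signals. We deduce the linear bound whenever the signal-to-noise ratio is bounded and $p/n$ stays away from one, and we compute the sharp constant when $p/n$ converges. Neither hypothesis can be removed. In particular, for a square design and a pure noise response, the expected number of knots is asymptotic to $(\sqrt2/\pi)\,n\log n$.

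## 1 Introduction

Regularized estimators are rarely computed at a single value of their tuning parameter. One reason for the popularity of the Lasso is that its entire solution path can be computed exactly, apparently at the cost of one least squares fit. This paper examines that belief for Gaussian designs.

We are given $X\in\mathbb R^{n\times p}$ and $y=X\beta+w$, where $X$ and $w$ have independent standard Gaussian entries and $\beta\in\mathbb R^p$ is deterministic. Thus $\|\beta\|_2^2$ is the signal-to-noise ratio. For $\lambda>0$, the Lasso estimator is

$$\hat\beta_\lambda=\arg\min_{b\in\mathbb R^p}\Big\{\tfrac12\|y-Xb\|_2^2+\lambda\|b\|_1\Big\}.$$

Almost surely the minimizer is unique for every $\lambda$, and it is a continuous, piecewise affine function of $\lambda$ [Tib13]. A *knot* is a value $\lambda>0$ near which this function is not affine. We denote the number of knots by $N$ and put $m=\min(n,p)$. Rescaling $X$ or $y$ does not change $N$.

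The homotopy algorithm [OPT00], also known as the Lasso version of LARS [EHJT04], moves from one knot to the next in $O(np)$ operations. At each knot one variable enters or leaves the support. If no variable ever left, we would have $N=m$. The difficulty is to count departures.

Rosset and Zhu [RZ07] argued heuristically that the number of steps is linear on average, and $N=O(m)$ is the common experience. On the other hand, Mairal and Yu [MY12] constructed paths with $(3^p+1)/2$ segments. Li and Singer [LS18] proved that a random perturbation of the design reduces the count to a polynomial of high degree. To our knowledge, no linear bound for the full path was known, even when $\beta=0$.

We approach the question with the method that Ben Arous, Mei, Montanari and Nica [BMMN17] used for the spiked tensor model. They count critical points in the presence of a planted signal by the Kac–Rice formula, exploiting that the conditional Hessian is a rank-one deformation of a classical random matrix. Knots are solutions of a similar system of equations. We obtain the following picture.

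- If the signal-to-noise ratio is bounded and the design is not nearly square, then $\mathbb EN=O(m)$. No sparsity is needed, and $p$ may be arbitrarily larger or smaller than $n$. The whole path then costs $O(npm)$ operations on average.
- If $p/n$ converges to a limit in $(0,\infty)\setminus\{1\}$, then $\mathbb EN/n$ converges to an explicit integral. This integral is unbounded as a function of the signal.
- For pure noise, $\mathbb EN$ has a logarithmic peak at $n=p$, so the linear bound fails there.

Our results concern expectations. The upper bounds also hold in probability by Markov's inequality, but we do not prove concentration. Nearly square designs are analyzed only for $\beta=0$.

Section 2 states the results and outlines the argument. Section 3 discusses earlier work, and Section 4 contains the proofs.

## 2 Main results

We write $\phi$ for the standard Gaussian density in any dimension, $\bar\Phi$ for the Gaussian tail function, and $\eta(z;\alpha)=\operatorname{sign}(z)(|z|-\alpha)_+$ for soft thresholding. The variables $G,Z$ are standard Gaussian, and $\chi_a$ has the chi distribution with $a$ degrees of freedom. Given their parameters, they are independent of everything else.

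### 2.1 A linear bound

**Theorem 1.** *For all $S,\varepsilon>0$ there is a constant $C(S,\varepsilon)$ such that, for all $n,p,\beta$ with $\|\beta\|_2\le S$ and $|p/n-1|\ge\varepsilon$,*

$$\min(n,p)\le \mathbb EN\le C(S,\varepsilon)\min(n,p).$$

### 2.2 Sharp asymptotics

For $x\in\mathbb R$ and $\alpha>0$, define

$$q(x,\alpha)=\mathbb P(|x+G|>\alpha),\qquad e(x,\alpha)=\mathbb E\big(\eta(x+G;\alpha)-x\big)^2,\qquad f(x,\alpha)=\phi(\alpha-x)+\phi(\alpha+x).$$

Let $\gamma>0$ and let $\Theta$ be a square integrable random variable. When $\gamma e(0,\alpha)<1$, let $u=u(\alpha)$ be the unique positive solution of

$$u^2+\gamma\,\mathbb E\,e(u\Theta,\alpha)=1. \tag{1}$$

With $q$ and $f$ evaluated at $(u\Theta,\alpha)$, put

$$Q=\gamma\,\mathbb Eq,\qquad \mathsf A=1+\gamma\,\mathbb E[\Theta^2(1-q)],\qquad \mathsf L=\frac{\gamma}{u}\,\mathbb E[\alpha q-f].$$

Let $\mathcal A$ be the set of $\alpha>0$ such that $\gamma e(0,\alpha)<1$ and $Q<1$. Define

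$$K(\gamma,\Theta)=\gamma\sum_{s=\pm1}\int_{\mathcal A}\mathbb E\left[\phi(s\alpha-u\Theta)\left|1+s\Theta\frac{\mathsf L}{\mathsf A}+Z\sqrt{\frac{Q+\mathsf L^2/\mathsf A}{1-Q}}\right|\right]d\alpha. \tag{2}$$

**Theorem 2.** *Let $n\to\infty$ and $p/n\to\gamma\in(0,\infty)\setminus\{1\}$. Assume that the empirical distribution of the entries of $\sqrt n\,\beta$ converges to the law of $\Theta$, weakly and in second moment. Then $K(\gamma,\Theta)<\infty$ and*

$$\frac1n\,\mathbb EN\to K(\gamma,\Theta).$$

### 2.3 Evaluating the limit

Formula (2) is easy to evaluate numerically. For $\beta=0$ and $n=1.1\,p$ it gives $\mathbb EN\approx1.6\,p$. The constant becomes large when the entries of the signal are spread over many scales.

**Proposition 1.** *Fix $\gamma\ne1$ and let $\Theta_T=\exp(TU)$, with $U$ uniform on $[0,1]$. Then $\liminf_{T\to\infty}K(\gamma,\Theta_T)/\sqrt T>0$.*

Consequently the constant in Theorem 1 must grow at least like $\sqrt{\log S}$. The proof is in Appendix A.

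### 2.4 Explicit formula for pure noise

By rotational invariance, the case $\beta=0$ covers every nonzero response independent of $X$.

Let $\alpha_0>\dots>\alpha_{p-1}$ be the ordered absolute values of $p$ independent standard Gaussians. For $k<m$, let $\kappa_k$ be an independent Gamma variable with shape $n-k$ and scale one, and set

$$H_k=\sum_{i<k}(\alpha_i-\alpha_k),\qquad M_k=\kappa_k+\alpha_kH_k.$$

Given these variables, let $\mu_k>0$ have the probability density $2\phi(\mu-M_k/\mu)$.

**Theorem 3.** *Let $\beta=0$. For all $n$ and $p$,*

$$\mathbb EN=\sum_{k=0}^{m-1}\mathbb E\left|1+\sqrt{k+H_k^2/\mu_k^2}\;\frac{Z}{\chi_{n-k+2}}\right|. \tag{3}$$

*Moreover, the following hold.*

*(a) If $n\to\infty$ and $p/n\to1$, then $\displaystyle\mathbb EN\sim\frac{\sqrt2}{\pi}\,n\log\frac{n}{1+|n-p|}$.*

*(b) If $n\to\infty$ and $p/n\to\infty$, then $\mathbb EN/n\to1+\bar\Phi(1)/\phi(1)\approx1.656$.*

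*(c) For all $n$ and $p$, up to universal constant factors, $\displaystyle\mathbb EN\asymp m\log\Big(2+\frac{m}{1+|n-p|}\Big)$.*

### 2.5 Proof ideas

At a knot with support $J$, the optimality conditions hold with equality at $|J|+1$ indices. These are $|J|+1$ equations for the unknowns $(b_J,\lambda)$, and we count their solutions by the Kac–Rice formula. Conditionally on the residual and the gradient, the Hessian $X^{\mathsf T}X$ is a rank-one deformation of a Wishart matrix, whose covariance is itself a rank-one deformation of the identity. This plays the role of the deformed GOE matrix in [BMMN17].

Estimates on the exponential scale cannot determine a count of order $n$. We therefore compute the expected determinant exactly. After we insert one auxiliary integral, the sum over all supports and signs becomes an expectation over a single Gaussian vector, to which soft thresholding is applied. The remaining integral is two-dimensional and concentrates on the curve (1).

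## 3 Related literature

The closest results are the worst-case construction of [MY12] and the smoothed analysis of [LS18]. The latter allows general designs, whereas we obtain the exact order and constant for Gaussian ones. Donoho and Tsaig [DT08] gave conditions under which, for very sparse signals and no noise, the homotopy takes one step per nonzero coefficient. The analogous question for the simplex method goes back to Borgwardt and Smale; see [DH18] for a review.

Equation (1) is the state evolution fixed point of [DMM09], which was proved to describe the Lasso at fixed $\lambda$ in [BM12]. The limiting support size is monotone along the path [MMB18], and Lemma 4 includes a quantitative form of that fact. These results determine the net number of entries into the support. They do not count departures, which are offset by further entries.

The high-dimensional Kac–Rice method originates in [Fyo04, ABČ13] and was extended to a planted model in [BMMN17]. It has since been applied to empirical risks on the exponential scale [MBB20, MS26]. Taylor, Loftus and Tibshirani [TLT16] used the Kac–Rice formula to construct tests at the first knot of a regularization path.

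## 4 Proofs

Sections 4.1 and 4.2 introduce notation and state five lemmas, which are proved in Sections 4.3–4.5. The three theorems are proved in Sections 4.6–4.8.

### 4.1 Definitions and notations

Fix $\mu,\alpha>0$, an index $j\le p$ and a sign $s$. Let $g\in\mathbb R^p$ have independent standard Gaussian entries, except that

$$g_j=s\alpha-\mu\beta_j.$$

Define $z=\mu\beta+g$, $t=z-\eta(z;\alpha)$, $J=\{i:|z_i|>\alpha\}$ and $k=|J|$. Note that $j\notin J$. Put

$$A=1+\|\beta_{J^c}\|_2^2,\qquad \Lambda=\frac1\mu\sum_{i\in J}\operatorname{sign}(z_i)(t_i-g_i).$$

On $\{k<n\}$, let $\kappa$ be conditionally Gamma with shape $n-k$ and scale one, and set

$$g_0=\frac{\kappa-\langle t-g,t\rangle}{\mu}-\mu,\qquad 
\mathcal D=\mathbb E_{Z,\chi}\left|A+s\beta_j\Lambda+\sqrt{(A-\beta_j^2)(kA+\Lambda^2)}\,\frac{Z}{\chi_{n-k+2}}\right|. \tag{4}$$

Finally, let $\Psi_{j,s}(\mu,\alpha)=2\,\mathbb E[\mathbf 1_{k<n}\,\phi(g_0)\,\mathcal D]$.

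We write $u=\mu/\sqrt n$, $x_i=\mu\beta_i$ and $\theta_i=\sqrt m\,|\beta_i|$. With $e,q,f$ evaluated at $(x_i,\alpha)$, define

$$R_n=u^2+\frac1n\sum_ie,\qquad Q_n=\frac1n\sum_iq,\qquad F_n=\frac1n\sum_if,\qquad \mathsf A_n=1+\sum_i\beta_i^2(1-q),$$

$$\zeta=\sqrt n\,(R_n-1),\qquad \zeta'=\sqrt n\,(Q_n-1)_+.$$

Constants $c,C$ may depend on $S$ and $\varepsilon$. We use three classical facts.

- **Wishart matrices** [Mui82, Section 3.2]. If $B$ is a $k\times k$ Wishart matrix with covariance $\Sigma$ and $a\ge k$ degrees of freedom, then $\mathbb E\det B=\frac{a!}{(a-k)!}\det\Sigma$. For $v\ne0$, the ratio $v^{\mathsf T}\Sigma^{-1}v/v^{\mathsf T}B^{-1}v$ has law $\chi^2_{a-k+1}$.
- **Rosenthal's inequality** [Ros70]. For independent centered variables and $\ell\ge2$, we have $\mathbb E|\sum\xi_i|^\ell\le C_\ell\{(\sum\mathbb E\xi_i^2)^{\ell/2}+\sum\mathbb E|\xi_i|^\ell\}$.
- **Bernoulli sums** [Dar64]. A sum of independent Bernoulli variables is unimodal, with a mode within distance one of its mean.

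### 4.2 Preliminary lemmas

At a knot $\lambda$, let $r=y-X\hat\beta_\lambda$. The knot has *type* $(J,j,\sigma)$ if $\hat\beta_\lambda$ has support $J$, the set $\{i:|X_i^{\mathsf T}r|=\lambda\}$ equals $I=J\cup\{j\}$ with $j\notin J$, and $X_I^{\mathsf T}r=\lambda\sigma$. Subscripts on matrices select columns.

For $b$ supported on $J$, put $d=\beta-b$ and $\nu^2=1+\|d\|_2^2$. Let $Y$ have $n-1$ independent centered Gaussian rows with covariance

$$\Sigma=(\mathrm{Id}+dd^{\mathsf T})^{-1}=\mathrm{Id}-dd^{\mathsf T}/\nu^2.$$

Let $c_n=\int_0^\infty a^{n-1}e^{-a^2/2}da$.

**Lemma 1 (Kac–Rice formula).** *Almost surely, $N\ge m$ and every knot has a type with $k=|J|<n$. The expected number of knots of type $(J,j,\sigma)$ is*

$$\frac{\sqrt{2\pi}}{c_n}\int\frac{\rho^{n-k-1}}{\nu^{n-1}}\,\phi(t)\,\phi(\rho-\langle d,t\rangle)\;\mathbb E\big|\det(Y_I^{\mathsf T}Y_J,\ \sigma)\big|\;db_J\,dt_{I^c}\,d\rho\,d\alpha. \tag{5}$$

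*Here $\rho,\alpha>0$, $\operatorname{sign}(b_J)=\sigma_J$, $t_I=\alpha\sigma$, and $|t_i|<\alpha$ for $i\notin I$.*

**Lemma 2 (Expected determinant).** *Let $\mathcal D$ be given by (4) with $s=\sigma_j$ and $\Lambda=\langle d_J,\sigma_J\rangle$. Then*

$$\mathbb E\big|\det(Y_I^{\mathsf T}Y_J,\ \sigma)\big|=\frac{(n-1)!}{(n-k-1)!}\,\frac{\mathcal D}{\nu^2}.$$

**Lemma 3 (Exact formula).** *For all $n,p,\beta$,*

$$\mathbb EN=\sum_{j=1}^p\sum_{s=\pm1}\int_0^\infty\!\!\int_0^\infty\phi(s\alpha-\mu\beta_j)\,\Psi_{j,s}(\mu,\alpha)\,d\mu\,d\alpha. \tag{6}$$

*The region $u>2$ contributes at most $\mathbb P(\chi_{n+1}^2>4n)\,\mathbb EN$. This probability is at most $1/2$ and tends to zero.*

**Lemma 4 (Level curves).** *The functions $e$ and $q$ increase with $|x|$, and $\partial_uR_n=2u\mathsf A_n$. Each level set $\{R_n=a,\ u>0\}$ is a smooth graph over the half-line $\{\alpha>0:R_n(0,\alpha)<a\}$. Along it,*

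$$\frac{d(\mu^2)}{d\alpha}\le4p\,\phi(\alpha),\qquad \frac{dQ_n}{d\alpha}\le-\frac{F_n}{\mathsf A_n}. \tag{7}$$

**Lemma 5 (Domination).** *If $\|\beta\|_2\le S$ and $u\le2$, then*

$$\Psi_{j,s}\le C(1+\theta_j)(1+|\beta_j|g_j^2)^8\cdot\frac{\min(1,\mu)^{1/12}}{u}\cdot\frac{\min(\sqrt n,\ |1-Q_n|^{-1/2})}{(1+Q_n)^2(1+|\zeta|+\zeta')^8}.$$

*The same bound holds for the $L^{21/19}$ norm of $\mathbf 1_{k<n}\phi(g_0)\mathcal D$.*

### 4.3 Proof of Lemma 1

The optimality conditions are $X_J^{\mathsf T}r=\lambda\operatorname{sign}(b_J)$ and $\|X^{\mathsf T}r\|_\infty\le\lambda$. Let $I\supseteq J$ be the set of indices where equality holds. Almost surely no $n+1$ signed columns with distinct indices lie in an affine hyperplane, so $|I|\le n$. The equalities read

$$X_I^{\mathsf T}X_Jb_J+\lambda\sigma=X_I^{\mathsf T}X\beta+X_I^{\mathsf T}w. \tag{8}$$

Given $X$, the right side is a nondegenerate Gaussian vector. Hence (8) almost surely has no solution when $|I|\ge|J|+2$. If $I=J$, the path is affine near $\lambda$.

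Suppose $I=J\cup\{j\}$. The determinant $D=\det(X_I^{\mathsf T}X_J,\sigma)$ is a nonzero polynomial in $X$, so $D\ne0$ almost surely. Along the affine solution of the equations indexed by $J$, the derivative of $\sigma_jX_j^{\mathsf T}r-\lambda$ is $\pm D/\det(X_J^{\mathsf T}X_J)$. That affine solution is therefore optimal on exactly one side of $\lambda$. Thus $\lambda$ is a knot, and the support on the other side is $I$.

For large $\lambda$ the support is empty. As $\lambda\downarrow0$, the fit converges to the projection of $y$ on the column space of $X$, which almost surely is not spanned by fewer than $m$ columns. Hence $N\ge m$.

Conditionally on $X$, use (8) to change variables from $X_I^{\mathsf T}w$ to $(b_J,\lambda)$. The Jacobian is $|D|$. Since $r=Xd+w$, the expected number of knots of the given type is

$$\int db_J\,d\lambda\int dX\,dr\;\phi(X)\,\phi(r-Xd)\,\delta(X_I^{\mathsf T}r-\lambda\sigma)\,|D|\,\mathbf 1\{\|X_{I^c}^{\mathsf T}r\|_\infty<\lambda\}.$$

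The delta function denotes the coarea measure on the smooth manifold $\{(X,r):X_I^{\mathsf T}r=\lambda\sigma\}$. On this manifold $r\ne0$, and $X_I$ has full rank almost everywhere. We may therefore integrate first over $X$ with $r$ fixed.

Put $\rho=\|r\|_2$, $t=X^{\mathsf T}r/\rho$ and $\alpha=\lambda/\rho$. Let $Y$ contain the coordinates of the columns of $X$ in an orthonormal basis of $r^\perp$. Then

$$\phi(X)\phi(r-Xd)=\phi(t)\,\phi(\rho-\langle d,t\rangle)\cdot\phi(Y)\phi(Yd).$$

The product $\phi(Y)\phi(Yd)$ is $(\sqrt{2\pi}\,\nu)^{-(n-1)}$ times the density of $Y$ specified in Section 4.2. The delta function sets $t_I=\alpha\sigma$ and contributes $\rho^{-k-1}$. Also $d\lambda=\rho\,d\alpha$, and polar coordinates replace $dr$ by $(2\pi)^{n/2}c_n^{-1}\rho^{n-1}d\rho$.

Finally, $X^{\mathsf T}X=tt^{\mathsf T}+Y^{\mathsf T}Y$. Since $t_I$ is a multiple of $\sigma$, column operations remove the rank-one term from $D$. This proves (5). ∎

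### 4.4 Proof of Lemmas 2 and 3

*Proof of Lemma 2.* For $k=0$ both sides equal one, so let $k\ge1$. Since $\nu^2-\|d_J\|_2^2=A$, we have

$$\det\Sigma_{JJ}=\frac A{\nu^2},\qquad \Sigma_{JJ}^{-1}=\mathrm{Id}+\frac{d_Jd_J^{\mathsf T}}A,\qquad \Sigma_{JJ}^{-1}\Sigma_{Jj}=-\frac{\beta_jd_J}{A}.$$

The conditional variance of each entry of $Y_j$ given $Y_J$ is $(A-\beta_j^2)/A$.

Put $B=Y_J^{\mathsf T}Y_J$. Up to sign, our determinant is $\det B\cdot(s-Y_j^{\mathsf T}Y_JB^{-1}\sigma_J)$. Given $Y_J$, the second factor is Gaussian with

$$\text{mean }\ s+\frac{\beta_j\Lambda}{A},\qquad\text{variance }\ \frac{A-\beta_j^2}{A}\,\sigma_J^{\mathsf T}B^{-1}\sigma_J.$$

We have $\mathbb E\det B=\frac{(n-1)!}{(n-k-1)!}A/\nu^2$. Weighting the Wishart density by $\det B$ raises its degrees of freedom from $n-1$ to $n+1$. Under the weighted law, $\sigma_J^{\mathsf T}B^{-1}\sigma_J$ is therefore distributed as $(k+\Lambda^2/A)/\chi^2_{n-k+2}$. Multiplying the Gaussian factor by $sA$ gives (4). ∎

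*Proof of Lemma 3.* Substitute Lemma 2 in (5), and use

$$\nu^{-(n+1)}=\frac1{c_{n+1}}\int_0^\infty\mu^ne^{-\mu^2\nu^2/2}\,d\mu,\qquad c_nc_{n+1}=\sqrt{\pi/2}\,(n-1)!. \tag{9}$$

Set $g=t-\mu d$, $g_0=\rho-\langle d,t\rangle-\mu$ and $\kappa=\mu\rho$. Then

$$\|t\|_2^2+(\rho-\langle d,t\rangle)^2+\mu^2\nu^2=\|g\|_2^2+g_0^2+2\kappa.$$

At fixed $(\mu,\alpha)$ we have $db_J\,dt_{I^c}\,d\rho=\mu^{-k-1}\,dg_{-j}\,d\kappa$, where $g_{-j}$ omits coordinate $j$. Thus (5) becomes

$$2\int\phi(g)\,\phi(g_0)\,\mathcal D\;\frac{\kappa^{n-k-1}e^{-\kappa}}{(n-k-1)!}\;d\kappa\,dg_{-j}\,d\mu\,d\alpha.$$

Since $z=\mu\beta+g=\mu b+t$, the domain is described by $z_j=s\alpha$, by $\sigma_iz_i>\alpha$ on $J$, and by $|z_i|<\alpha$ off $I$. On this domain $t$, $\Lambda$ and $g_0$ agree with their definitions in Section 4.1. As $(J,\sigma_J)$ varies, the domains partition $\{k<n\}$ up to a null set. Summation gives (6).

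Since $\nu\ge1$, the fraction of the integral in (9) that comes from $\mu>2\sqrt n$ is at most $\mathbb P(\chi_{n+1}^2>4n)$. Markov's inequality and the law of large numbers finish the proof. ∎

### 4.5 Proof of Lemmas 4 and 5

*Proof of Lemma 4.* Direct differentiation gives

$$\partial_xe=2x(1-q),\qquad \partial_\alpha e=2(\alpha q-f),\qquad \partial_\alpha q=-f,\qquad \partial_x(f-\alpha q)=-xf.$$

For $x\ge0$ and $z=x+G$, we also have

$$0\le\partial_xq=\phi(\alpha-x)-\phi(\alpha+x)=x(1-q)-\mathbb E[z\mathbf 1_{|z|\le\alpha}]\le x(1-q).$$

These identities and the monotonicity of $e(0,\alpha)$ give the first assertions. They also give $f-\alpha q\le2\phi(\alpha)$ and $0\le\partial_uQ_n\le u(\mathsf A_n-1)$.

On a level curve, $uu'=(F_n-\alpha Q_n)/\mathsf A_n$, which proves the first inequality in (7). Put $\vartheta=\partial_uQ_n/(u\mathsf A_n)\in[0,1-1/\mathsf A_n]$. Then

$$\frac{dQ_n}{d\alpha}=-F_n+\vartheta(F_n-\alpha Q_n)\le-\frac{F_n}{\mathsf A_n}.\qquad∎$$

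The same computation shows that the limit $Q$ is strictly decreasing along the curve (1).

*Proof of Lemma 5.* Throughout, quantities involving $\kappa$ are restricted to $\{k<n\}$.

**Step 1. Fluctuations of $g_0$.** Let $\xi_i=(t_i-g_i)t_i+\mathbf 1_{i\in J}$. For $i\ne j$, Gaussian integration by parts gives $\mathbb E[g_i(t_i-g_i)]=-q(x_i,\alpha)$, and hence $\mathbb E\xi_i=e(x_i,\alpha)$. By (4),

$$ug_0=W-\zeta,\qquad \sqrt n\,W=\kappa-(n-k)-\sum_i\big(\xi_i-e(x_i,\alpha)\big). \tag{10}$$

For a single coordinate, put $h(g)=(t-g)t$. We have

$$|t-g|\le|x|+(|g|-\alpha)_+,\qquad |h(g)-h(0)|\le3|x|(1+g^2)+\alpha(|g|-\alpha)_+. \tag{11}$$

The first bound holds because $t$ is 1-Lipschitz in $x$. For $|x|\le1$, the second follows from the first and $|t|\le\min(\alpha,1+|g|)$. For $|x|\ge1$, it follows from $|h'(g)|\le|x|+|g|$.

Given $G>\alpha$, the excess $G-\alpha$ is stochastically dominated both by $|Z|$ and by an exponential variable of rate $\alpha$. So the $\ell$-th moments of $(|G|-\alpha)_+$ and $\alpha(|G|-\alpha)_+$ are at most $C_\ell\, q(0,\alpha)$. It follows that

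$$\mathbb E|\xi_i-\mathbb E\xi_i|^\ell\le C_\ell\big(|x_i|^\ell+q(x_i,\alpha)\big),\qquad i\ne j.$$

For the fixed coordinate, $\alpha(|g_j|-\alpha)_+\le|g_jx_j|$. Hence (11) gives $|\xi_j-e(x_j,\alpha)|\le C\sqrt n\,(1+|\beta_j|g_j^2)$.

Let $\Gamma^2=n^{-1}\sum_{i\ne j}(|g_i|-\alpha)_+^2$. Since $\sum x_i^2\le4nS^2$, Rosenthal's inequality yields

$$\|W\|_{L^\ell}\le C_\ell\sqrt{1+Q_n}\,(1+|\beta_j|g_j^2),\qquad \|\Gamma\|_{L^\ell}\le C_\ell\sqrt{1+Q_n}. \tag{12}$$

**Step 2. The support size.** The variable $k$ is a sum of independent Bernoulli variables, with mean in $[nQ_n-1,nQ_n]$. Chernoff's bound gives

$$\mathbb P(k<n)\le\exp\Big\{-\frac{n(Q_n-1)_+^2}{2Q_n}\Big\}\le2e^{-\zeta'/2}. \tag{13}$$

Put $V=\mathbf 1_{k<n}\sqrt{n/(n-k)}$ and $\Delta=n|1-Q_n|$. If $\Delta\ge10$, unimodality implies $\mathbb P(k=n-l)\le C/\Delta$ for $1\le l\le\Delta/2$. Splitting the expectation at $n-k=\Delta/2$ gives $\mathbb E[\mathbf 1_{k<n}(n-k)^{-7/8}]\le C\Delta^{-7/8}$. Since $V\le\sqrt n$, we obtain in all cases

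$$\|V\|_{L^{7/4}}\le C\min(\sqrt n,\ |1-Q_n|^{-1/2}). \tag{14}$$

**Step 3. Conclusion.** By (11) and Cauchy–Schwarz, $|\Lambda|\le\sqrt m\,(S+\Gamma/u)$. Since $A\le1+S^2$ and $\mathbb E\chi_{n-k+2}^{-2}=1/(n-k)$,

$$\mathcal D\le C(1+\theta_j)\,u^{-1}(1+\Gamma)\,V.$$

Apply Hölder's inequality, with $V$ in $L^{7/4}$ and the four factors

$$\mathbf 1_{k<n},\qquad 1+\Gamma,\qquad \phi(g_0)^{1/2},\qquad \phi(g_0)^{1/2}$$

in $L^{12}$. The reciprocals of the exponents sum to $19/21$.

The first two factors are controlled by (13) and (12). The density of $\kappa$ is at most one, so $\mathbb E\phi(g_0)\le\min(1,\mu)$, which controls the third. For the fourth, (10) gives $\phi(g_0)^{1/2}\le C(1+|W|)^8(1+|\zeta|)^{-8}$, and we use (12). Finally, $1+Q_n\le2+\zeta'$, so the exponential in (13) absorbs all powers of $1+Q_n$ and $1+\zeta'$. ∎

### 4.6 Proof of Theorem 1

The lower bound is part of Lemma 1. There is almost surely at most one knot of each type, so $\mathbb EN<\infty$. By Lemma 3, it suffices to bound the part of (6) with $u\le2$.

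**Step 1. Summation over coordinates.** Put

$$\omega_j=\sum_{s=\pm1}(1+\theta_j)(1+|\beta_j|g_j^2)^8\phi(g_j),\qquad \omega=\sum_j\omega_j.$$

For every $j$,

$$\omega_j\le C(1+\theta_j)\,e^{-(\alpha-\mu|\beta_j|)^2/4}. \tag{15}$$

Let $\mathcal L$ contain all indices if $p\le n$, and the indices with $\theta_j>1$ otherwise. Then $\sum_{j\in\mathcal L}(1+\theta_j)^2\le Cm$.

For $j\notin\mathcal L$ we have $|x_j|\le2\theta_j\le2$. If $\theta_j(1+\alpha)^2\le1$, then $\omega_j\le C\phi(\alpha)$. Otherwise,

$$\omega_j\le C\theta_j^2(1+\alpha)^{20}e^{2\alpha}\phi(\alpha)\le C\theta_j^2e^{-\alpha^2/4}.$$

Therefore

$$\omega\le C\Big\{p\phi(\alpha)+me^{-\alpha^2/4}+\sum_{j\in\mathcal L}(1+\theta_j)e^{-(\alpha-\mu|\beta_j|)^2/4}\Big\}. \tag{16}$$

Let $Q^0(\alpha)=2p\bar\Phi(\alpha)/n$. Then $Q_n\ge Q^0$, and

$$\int_0^\infty\frac{p\phi(\alpha)}{(1+Q^0)^2}\,d\alpha=\frac n2\int_0^{p/n}\frac{dv}{(1+v)^2}\le\frac m2. \tag{17}$$

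**Step 2. Small $u$.** We claim that there are $u_0,c>0$ such that

$$|R_n-1|+(Q_n-1)_+\ge c\qquad\text{whenever }u\le u_0. \tag{18}$$

Indeed, $R_n\le Q^0\psi(\alpha)+(1+S^2)u^2$, where $\psi(\alpha)=\mathbb E[(G-\alpha)^2\mid G>\alpha]$ decreases strictly from $\psi(0)=1$. If $p\le(1-\varepsilon)n$, then $Q^0\psi\le1-\varepsilon$. Suppose instead that $p\ge(1+\varepsilon)n$ and $Q_n\le1+c$, with $c\le\varepsilon/2$. Then $\alpha$ is bounded below in terms of $\varepsilon$, so $Q^0\psi\le1-2c$ when $c$ is small. This proves (18).

By (16) and (17), $\int\omega(1+Q_n)^{-2}d\alpha\le Cm$ for each fixed $u\le2$. Lemma 5 now bounds the contribution of $u\le u_0$ by

$$Cm\,n^{-4}\sqrt n\int_0^{u_0}(u\sqrt n)^{1/12}u^{-1}\sqrt n\,du\le C/n.$$

**Step 3. Integration along level curves.** On $u_0\le u\le2$, change variables from $\mu$ to $\zeta$, using

$$d\mu=\frac{d\zeta}{2u\mathsf A_n}\le C\,d\zeta. \tag{19}$$

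By Lemma 5, it suffices to show that on each level curve of $R_n$, restricted to this region,

$$\int\omega\,(1+Q_n)^{-2}\,|1-Q_n|^{-1/2}\,d\alpha\le Cm. \tag{20}$$

For two points $\alpha<\alpha'$ of the restricted curve, (7) gives $\mu(\alpha')^2-\mu(\alpha)^2\le\min(2p,4n)$. Hence $\mu(\alpha')-\mu(\alpha)\le2\sqrt m$. The set on which $\alpha-\mu(\alpha)|\beta_j|$ lies in a given unit interval therefore has diameter at most $1+2\theta_j$. Thus

$$\int(1+\theta_j)\,e^{-(\alpha-\mu|\beta_j|)^2/4}\,d\alpha\le C(1+\theta_j)^2. \tag{21}$$

Together with (16) and (17), this proves (20) on $\{|1-Q_n|\ge1/2\}$.

**Step 4. The singularity at $Q_n=1$.** Suppose $Q_n\ge1/2$, so that $p\ge n/2$. For $\alpha\ge2$,

$$q(x,\alpha)\le C\phi(\alpha)+Cx^2/\alpha^2,$$

as one sees by treating the ranges $|x|\le1/\alpha$, $1/\alpha<|x|\le\alpha/2$ and $|x|>\alpha/2$ separately. Summation gives $1/2\le Cp\phi(\alpha)/n+C/\alpha^2$. Hence $p\phi(\alpha)\ge cn$ for large $\alpha$. The same holds for bounded $\alpha$, because $p\ge n/2$. By (16), $\omega\le Cp\phi(\alpha)$.

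Also $f(x,\alpha)\ge2\phi(\alpha)e^{-x^2/2}$ and $\sum x_i^2\le8pS^2$, so Jensen's inequality gives $nF_n\ge cp\phi(\alpha)$. By (7), $\omega\le Cm\,|dQ_n/d\alpha|$. Since $Q_n$ is monotone on the curve, for $0<\delta\le1/2$ we obtain

$$\int_{|1-Q_n|\le\delta}\omega\,|1-Q_n|^{-1/2}\,d\alpha\le Cm\sqrt\delta. \tag{22}$$

Taking $\delta=1/2$ completes the proof of (20) and of the theorem. ∎

### 4.7 Proof of Theorem 2

**Step 1. Truncation.** Fix a small $\delta$ and a large $M$. Lemma 3 and Section 4.6 give the following bounds on parts of (6).

- The region $u\notin[u_0,2]$ contributes $o(n)$. So does the region $Q_n>1+\delta$, where $\zeta'\ge\delta\sqrt n$.
- The region $|1-Q_n|\le\delta$ contributes at most $Cn\sqrt\delta$, by (22).
- The region $|\zeta|>M$ contributes at most $Cn/M$, by (20).
- In what remains, the indices with $\sqrt n|\beta_j|>M$ contribute at most $C\delta^{-1/2}\sum_{\sqrt n|\beta_j|>M}(1+\theta_j)^2$, by (15) and (21).
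- For the other indices, $\alpha>3M$ contributes at most $C\delta^{-1/2}nMe^{-M^2/4}$, by (15).

The squared entries of $\sqrt n\beta$ are uniformly integrable. After division by $n$, all these terms vanish as $n\to\infty$, then $M\to\infty$, then $\delta\to0$. The remaining domain is bounded in the variables $(\zeta,\alpha)$, and $\Psi_{j,s}$ is bounded on it.

**Step 2. Pointwise limit.** Fix $(\zeta,\alpha)$. If $\gamma e(0,\alpha)\ge1$, the equation $R_n=1+\zeta/\sqrt n$ has no solution $u\ge u_0$ for large $n$. Otherwise its solution converges to the root $u$ of (1), and $Q_n\to Q$, $\mathsf A_n\to\mathsf A$. Since $Q$ is strictly decreasing, we need only consider $Q<1-\delta$. In that case $u_0<u\le1$, by (18) and (1).

Take indices $j$ with $\sqrt n\beta_j\to\theta$. Uniform integrability implies $\max_i|\beta_i|\to0$. Chebyshev's inequality then gives, in probability,

$$k/n\to Q,\qquad A\to\mathsf A,\qquad \Lambda/\sqrt n\to\mathsf L.$$

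For the last limit, note that the $i$-th term of $\mu\Lambda$ has mean $\alpha q(x_i,\alpha)-f(x_i,\alpha)$. Hence, in probability,

$$\mathcal D\to\mathcal D_\infty=\mathsf A\;\mathbb E_Z\left|1+s\theta\frac{\mathsf L}{\mathsf A}+Z\sqrt{\frac{Q+\mathsf L^2/\mathsf A}{1-Q}}\right|.$$

We have $|\xi_i|\le1+\alpha(\alpha+|g_i|)$. The central limit theorem therefore applies to the sum in (10), and also to $\kappa$ given $g$. So $W$ converges in law to a centered Gaussian variable $W_\infty$ whose variance does not depend on $\zeta$. The $L^{21/19}$ bound of Lemma 5 supplies uniform integrability, and

$$\Psi_{j,s}\to2\,\mathcal D_\infty\,\mathbb E\,\phi\big((W_\infty-\zeta)/u\big).$$

**Step 3. Integration.** Use (19), average over $j$, and apply bounded convergence on the truncated domain. Then remove the truncation by monotone convergence. Since

$$\int_{\mathbb R}2\,\mathbb E\,\phi\Big(\frac{W_\infty-\zeta}{u}\Big)\frac{d\zeta}{2u\mathsf A}=\frac1{\mathsf A},$$

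the limit is (2). It is finite by Theorem 1. ∎

### 4.8 Proof of Theorem 3

**The formula.** For $M>0$ and an even function $\varphi\ge0$, the substitution $\mu\mapsto M/\mu$ gives

$$2\int_0^\infty\varphi(\mu-M/\mu)\,d\mu=\int_0^\infty\varphi(\mu-M/\mu)\Big(1+\frac M{\mu^2}\Big)d\mu=\int_{\mathbb R}\varphi.$$

Thus $2\phi(\mu-M/\mu)$ is a probability density. Under it, $\mathbb E\mu^{-2}=1/M$. Also $|\mu-\sqrt M|\le|\mu-M/\mu|$, and the right side is distributed as $|Z|$.

When $\beta=0$, put $H=\|\eta(g;\alpha)\|_1$. Then $A=1$, $\Lambda=-H/\mu$ and $g_0=(\kappa+\alpha H)/\mu-\mu$. Summing over $(j,s)$ and integrating against $\phi(\alpha)\,d\alpha$ amounts to drawing an unconditioned Gaussian vector $g$ and summing over $\alpha\in\{|g_1|,\dots,|g_p|\}$. This turns (6) into (3).

Write $l=n-k$ and $T_k=H_k/(\mu_k\chi_{l+2})$. Since $\sum_k\sqrt{k/l}=O(n)$,

$$\mathbb EN=\sqrt{2/\pi}\,\sum_{k<m}\mathbb ET_k+O(n),\qquad \mathbb ET_k\le l^{-1/2}\,\mathbb E\big[H_k/\sqrt{M_k}\big]. \tag{23}$$

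**Part (a).** Let $h=1+|n-p|$. We have $H_k\le\|g\|_1$, $\mathbb E\kappa_k^{-1/2}\le Cl^{-1/2}$, and

$$\frac{H_k}{\sqrt{M_k}}\le\min\Big(\frac{H_k}{\sqrt{\kappa_k}},\ \sqrt{\frac{H_k}{\alpha_k}}\Big).$$

Moreover $\alpha_k\ge1-2\bar\Phi(\alpha_k)$, which is the $(p-k)$-th smallest of $p$ uniform variables. Thus $\mathbb E\alpha_k^{-3/4}\le C(p/(p-k))^{3/4}$. Hölder's inequality gives

$$\mathbb ET_k\le\frac{Cn}{\sqrt{l\max(l,p-k)}}\le\frac{Cn}{\sqrt{l\max(l,h)}}.$$

Choose $L\to\infty$ with $\log L=o(\log(n/h))$. The terms with $l<Lh$ or $l>n/L$ sum to $O(n\log L)$.

For any sequence with $Lh\le l\le n/L$, we have $p-k\sim l\to\infty$ and $l=o(n)$. The law of large numbers gives, in probability,

$$\alpha_k\sim\sqrt{\pi/2}\;l/n,\qquad H_k\sim\sqrt{2/\pi}\;n,\qquad \mu_k^2\sim M_k\sim2l.$$

Hence $lT_k/n\to1/\sqrt\pi$ in probability. The convergence also holds in mean, because $\mathbb ET_k^2\le\mathbb EH_k^2\,\mathbb E\kappa_k^{-1}/l\le Cn^2/l^2$. As the sequence was arbitrary, the convergence is uniform over this range of $l$. Summation in (23) proves (a).

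**Part (b).** The bound on Gaussian excesses gives $\mathbb E[H_k\mid\alpha_k]\le k/\alpha_k$. Hence $\mathbb ET_k\le\sqrt{n/l}\;\mathbb E\alpha_{n-1}^{-1}$. Now $\alpha_{n-1}\to\infty$ in probability, and $\mathbb E\alpha_{n-1}^{-2}$ is bounded by the comparison with uniform order statistics. So $\sum_k\mathbb ET_k=o(n)$, and we may drop $H_k$ from (3). Dominated convergence gives

$$\frac{\mathbb EN}{n}\to\int_0^1\mathbb E\Big|1+Z\sqrt{\frac v{1-v}}\Big|\,dv=1+\mathbb E\int_1^\infty\frac{Z^2}{Z^2+a^2}\,da=1+\mathbb E[Z\arctan Z].$$

Here we used $\mathbb E|1+\xi|=\mathbb E\max(1,|\xi|)$ for symmetric $\xi$. By Gaussian integration by parts, $\mathbb E[Z\arctan Z]=\mathbb E(1+Z^2)^{-1}=\bar\Phi(1)/\phi(1)$.

**Part (c).** Any sequence of pairs $(n,p)$ has a subsequence that is constant, or satisfies the hypothesis of (a), or has $|p/n-1|$ bounded below. In each case the ratio of the two sides stays bounded away from zero and infinity, by $m\le\mathbb EN<\infty$, part (a) and Theorem 1 respectively. ∎

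## Appendix A. Proof of Proposition 1

Fix $\alpha$, large in terms of $\gamma$, and write $u=\exp(-T(1-v))$ with $v\in(0,1)$. As $T\to\infty$, the variable $u\Theta_T$ tends to infinity with probability $v$ and to zero otherwise. The left side of (1) therefore tends to

$$\gamma\{v(1+\alpha^2)+(1-v)e(0,\alpha)\}.$$

This expression equals one at a unique $v_\alpha\in(0,1)$, and $\gamma v_\alpha\sim\alpha^{-2}$ as $\alpha\to\infty$. By monotonicity, the root of (1) satisfies $v\to v_\alpha$. For sufficiently large $\alpha$, it follows that

$$\lim_TQ=\gamma\{v_\alpha+(1-v_\alpha)q(0,\alpha)\}<1,\qquad \lim_Tu\mathsf L\ge\gamma\{\alpha v_\alpha-2\phi(\alpha)\}>0,$$

and $\lim_T\mathbb Ef(u\Theta_T,\alpha)=2(1-v_\alpha)\phi(\alpha)>0$. Since $u\Theta_T$ has density at most $1/(Tx)$,

$$u^2\mathsf A\le u^2+\frac\gamma T\int_0^\infty x\,(1-q(x,\alpha))\,dx=O(1/T).$$

Thus $\liminf_T\mathsf L^2/(T\mathsf A)>0$. Use $\mathbb E|a+bZ|\ge|b|\sqrt{2/\pi}$ in (2), and apply Fatou's lemma on a unit interval of large $\alpha$. ∎
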